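\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\done}{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\title{A SHORT PROOF OF THE LIEB--LOSS BOUNDS ON THE SELF-ENERGY OF ELECTRONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Loss placed the ground state energy of $N$ electrons, coupled to a
quantized radiation field with ultraviolet cutoff $\Lambda$, between constant
multiples of $N\alpha^{1/2}\Lambda^{3/2}$ and $N\alpha^{2/7}\Lambda^{12/7}$.
A short and complete proof is given. It uses no Lieb--Thirring inequality, no
diagonalization of a quadratic Hamiltonian and no trace estimate, and the lower
bound it produces has the same order as the upper bound. The same lemmas give
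the order $N^{5/7}\alpha^{2/7}\Lambda^{12/7}$ for bosons, and the Lieb--Loss
bounds for relativistic kinetic energy.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The fluctuations of the radiation field give kinetic energy even to an electron
that is otherwise free. The electron can reduce this energy by staying in a
region where the fluctuations are suppressed, but suppressing them costs field
energy. The self-energy is the result of this competition. With many particles
a further question arises, because they might all share one such region and pay
for it only once.

Lieb and Loss \cite{LL} found that bosons do this and that fermions cannot.
Their main theorem states that, for fixed fine structure constant $\alpha$ and
large cutoff $\Lambda$, the self-energy of $N$ fermions is extensive:
\begin{equation}
C_1\,\alpha^{1/2}\Lambda^{3/2}N\ \leq\ E_0^{\rm fermion}(N)\ \leq\
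C_2\,\alpha^{2/7}\Lambda^{12/7}N\ .
\label{LL}
\end{equation}
This is Theorem 1.4 of \cite{LL}, and the case $N=1$ is their Theorem 1.1.
Perturbation theory would give $\alpha\Lambda^2$ per particle.

The proof is sketched in \cite{LL}. For the upper bound one diagonalizes a
quadratic field Hamiltonian and then estimates the trace of an operator square
root. The lower bound for one electron is a brief commutator estimate. For $N$
fermions that commutator has to be weighted by a smoothed count of the neighbors
of each electron. One then needs the approximate orthogonality of the field modes
attached to distant electrons, and a new inequality of Lieb--Thirring type for
the neighbor count. These steps, like the trace estimate, are deferred there to
another paper.

Later work has concentrated on one electron. Bach and Hach \cite{BH} showed that
the exponent $12/7$ is optimal among product states. Futakuchi \cite{Fu} recently
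proved that it is the true exponent, and found the leading constant. His upper
bound adds coherent states to the trace method. His lower bound uses a
periodization of the field, a Hardy inequality in the field variables, and a
delicate estimate of the magnetic Neumann Laplacian for band-limited fields that
obey a gradient condition.

Our purpose is to prove (\ref{LL}) by elementary means. For the upper bound we
multiply the vacuum by $\exp(-\frac12\int M|A|^2)$, with an explicit function
$M$. The energy of this state is controlled by the variance of a single Gaussian
variable. For the lower bound we use one function $W(x)\geq0$, built from the
magnetic fluxes through three small squares at $x$. Up to constants, the kinetic
energy dominates $W$ and the field energy dominates the integral of $1/W$. Hence
every occupied cube of a suitable size costs a definite energy, and by the Pauli
principle so does each electron in it after the second. Since $W$ sees the fluxes
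only modulo $2\pi$, the kinetic estimate holds for every smooth vector potential,
and there are no exceptional fields to handle.

Several of these ideas have a history. Product trial states with a Gaussian field
factor come from \cite{LL}. So does the pairing of a Hardy inequality for the
field with Schwarz's inequality, which is used there for the model without the
$p\cdot A$ term. Freezing the field and working on Neumann cubes is also the
strategy of \cite{Fu}. Lower bounds on a magnetic Laplacian by a nonnegative
potential made of local fluxes were used by Nakamura \cite{N1,N2} for Lifshitz
tails. Our bound on the first eigenvalue in a cube is a variant of Thirring's
inequality, familiar from the same subject \cite{KM}. Applying the Pauli
principle cube by cube goes back to Dyson and Lenard \cite{DL}, and is suggested
in \cite{LL} for the relativistic model.

We now fix the notation and state the results. The units are those of \cite{LL}.
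The field is written there in a box whose volume is understood to tend to
infinity. Like \cite{BH,Fu}, we take the infinite volume model:
\begin{align}
A(x)&=\frac{1}{(2\pi)^{3/2}}\sum_{\lambda=1,2}\int_{|k|<\Lambda}
\frac{\varepsilon_\lambda(k)}{\sqrt{2|k|}}
\bigl[a_\lambda(k)e^{ik\cdot x}+a^*_\lambda(k)e^{-ik\cdot x}\bigr]\dd k\ ,\\
H_f&=\sum_{\lambda=1,2}\int_{|k|<\Lambda}|k|\,a_\lambda^*(k)a_\lambda(k)\dd k\ .
\end{align}
Here $\varepsilon_1(k),\varepsilon_2(k),k/|k|$ are orthonormal in $\R^3$, and
$a_\lambda,a_\lambda^*$ obey the canonical commutation relations on the photon
Fock space ${\mathcal F}$. With $p=-i\nabla$, the Hamiltonian is
\begin{equation}
H(N)=\frac12\sum_{j=1}^N\bigl(p_j+\sqrt\alpha A(x_j)\bigr)^2+H_f\ .
\end{equation}
A ground state energy is the infimum of the quadratic form over unit vectors. The
letters $c$ and $C$ denote positive numerical constants, which may change from
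line to line but never depend on $\alpha$, $\Lambda$ or $N$. In the first three
theorems we assume that
\begin{equation}
\Lambda\ \geq\ C_0\,\alpha\,(1+1/\alpha)^{7/2}\ ,
\label{large}
\end{equation}
where $C_0\geq1$ is a sufficiently large numerical constant.

\begin{theorem}
The ground state energy $E_0$ of $H(1)$ on $L^2(\R^3)\otimes{\mathcal F}$ obeys
\begin{equation}
c\,\alpha^{2/7}\Lambda^{12/7}\ \leq\ E_0\ \leq\ C\,\alpha^{2/7}\Lambda^{12/7}\ .
\end{equation}
\label{one}
\end{theorem}

\begin{theorem}
On symmetric functions of $N$ particles,
\begin{equation}
c\,\alpha^{2/7}\Lambda^{12/7}N^{5/7}\ \leq\ E_0^{\rm boson}(N)\ \leq\
C\,\alpha^{2/7}\Lambda^{12/7}N^{5/7}\ .
\end{equation}
\label{boson}
\end{theorem}

\begin{theorem}
On $\bigl(\wedge_{j=1}^N L^2(\R^3;\mathbb{C}^2)\bigr)\otimes{\mathcal F}$,
\begin{equation}
c\,\alpha^{2/7}\Lambda^{12/7}N\ \leq\ E_0^{\rm fermion}(N)\ \leq\
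C\,\alpha^{2/7}\Lambda^{12/7}N\ .
\end{equation}
\label{fermion}
\end{theorem}

Theorem \ref{fermion} contains (\ref{LL}), because (\ref{large}) does not involve
$N$ and
$$
\alpha^{2/7}\Lambda^{12/7}=(\Lambda/\alpha)^{3/14}\,\alpha^{1/2}\Lambda^{3/2}
\ \geq\ \alpha^{1/2}\Lambda^{3/2}\ .
$$
In the same way Theorems \ref{one} and \ref{boson} contain Theorems 1.1 and 1.3
of \cite{LL}. For one electron the matching lower bound is due to Futakuchi, whose
sharp constant we do not recover. We know of no earlier matching lower bounds
that are uniform in $N$.

A few more lines give Theorems 1.5 and 1.6 of \cite{LL}.

\begin{theorem}
For all $\alpha,\Lambda>0$ and $N\geq1$, the ground state energy of $N$ fermions
with Hamiltonian $\sum_j|p_j+\sqrt\alpha A(x_j)|+H_f$ obeys
\begin{equation}
c\,\sqrt{\frac{\alpha}{1+\alpha}}\ \Lambda N\ \leq\ E_0^{\rm rel}(N)\ \leq\
\frac{\sqrt\alpha}{2\pi}\,\Lambda N\ .
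\end{equation}
\label{rel}
\end{theorem}

The bounds announced in \cite{LL} for the Pauli operator are not considered here.
No result of \cite{LL}, \cite{BH} or \cite{Fu} is assumed below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NON-RELATIVISTIC BOUNDS FOR ONE ELECTRON}

Write $D=p+\sqrt\alpha A(x)$, with components $D_1,D_2,D_3$, and let $D^{(j)}$ be
this operator for particle $j$. Measuring lengths in units of $1/\Lambda$ turns
$H(N)$ into $\Lambda^2$ times
\begin{equation}
h(N)=\frac12\sum_{j=1}^N (D^{(j)})^2+\frac1\Lambda H_f\ ,
\label{scaled}
\end{equation}
where now, and for the rest of the paper, {\it the cutoff in $A$ and $H_f$ is $1$}.

We use the Schr\"odinger representation of the commuting operators $A(x)$ (see
\cite{S}). Thus ${\mathcal F}=L^2(\mu)$, where $\mu$ is a centered Gaussian
measure on smooth real vector fields $A$, the operator $A(x)$ is a multiplication,
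and the vacuum is the function $1$. Let ${\mathcal K}$ be the space of real,
divergence free $L^2$ vector fields whose (unitary) Fourier transform vanishes
for $|k|>1$, and let $P$ be the orthogonal projection onto it. For
$v\in{\mathcal K}$ the annihilation operator
$$
\partial_v=\sum_\lambda\int\sqrt{2|k|}\ \overline{\widehat v(k)}\cdot
\varepsilon_\lambda(k)\,a_\lambda(k)\dd k
$$
satisfies $[\partial_v,A(x)]=v(x)$, so it is the derivative with respect to $A$
in the direction $v$. Define the gradient $\delta F$, with values in
${\mathcal K}+i{\mathcal K}$, by $\partial_vF=\int v\cdot\delta F\dd x$.
Parseval's identity and the commutation relations give
\begin{equation}
\langle F,H_fF\rangle=\frac12\int\|\delta F\|_2^2\dd\mu\ ,\qquad
\|\partial_v^*F\|^2\leq\|\partial_vF\|^2+2\|v\|_2^2\,\|F\|^2
\label{field}
\end{equation}
for $F$ in the form domain of $H_f$. A state is now a function of the positions
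and of $A$. We may therefore estimate its kinetic energy with $A$ fixed, and its
field energy with the positions fixed.

\bigskip
{\it Theorem \ref{one}, lower bound:} Let $\gamma_3(x)$ be the boundary of the
square with successive corners $x$, $x+e_1$, $x+e_1+e_2$, $x+e_2$, where
$e_1,e_2,e_3$ is the standard basis. Define $\gamma_1(x)$ and $\gamma_2(x)$ by
cyclic permutation, and put
\begin{equation}
\theta_m(x)=\sqrt\alpha\oint_{\gamma_m(x)}A\cdot{\rm d}l\ ,\qquad
W(x)=\sum_{m=1}^3\bigl(1-\cos\theta_m(x)\bigr)\ .
\end{equation}

\begin{lemma}
For every fixed smooth $A$ we have $W\leq8D^2$ on $L^2(\R^3)$.
\label{flux}
\end{lemma}

To see this, consider the unitary operators $T_m=e^{-iD_m}$. They act by
$$
(T_mu)(x+e_m)=\exp\Bigl(-i\sqrt\alpha\int_0^1A_m(x+se_m)\dd s\Bigr)\,u(x)\ ,
$$
and $\|(T_m-1)u\|\leq\|D_mu\|$. The products $T_1T_2$ and $T_2T_1$ carry $u(x)$ to
the point $x+e_1+e_2$ with phases that differ by $\theta_3(x)$. Since
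$[T_1,T_2]=[T_1-1,T_2-1]$,
$$
2\int(1-\cos\theta_3)|u|^2=\|[T_1,T_2]u\|^2
\leq\bigl(2\|D_1u\|+2\|D_2u\|\bigr)^2\leq8\|D_1u\|^2+8\|D_2u\|^2 .
$$
Add the three cyclic versions of this inequality. \done

The field energy, on the other hand, keeps $W$ from being small on a large set.

\begin{lemma}
For every set $\Omega\subset\R^3$ of finite measure, as forms on ${\mathcal F}$,
\begin{equation}
H_f\ \geq\ c\,\alpha\int_\Omega\frac{{\rm d}y}{W(y)}-C(1+\alpha)|\Omega|\ .
\end{equation}
\label{hardy}
\end{lemma}

For the proof we fix Schwartz fields $v_1,v_2,v_3\in{\mathcal K}$ with
$\oint_{\gamma_n(0)}v_m\cdot{\rm d}l=\delta_{mn}$. To find them, let
$\widehat g\geq0$ be a smooth radial bump supported in the unit ball, and set
$w_m=\curl(ge_m)$. Then $\curl w_m(0)=-\frac23\Delta g(0)\,e_m\neq0$. By Stokes'
theorem the circulations of the fields $s^{-1}w_m(sx)$ form an invertible matrix
for small $s>0$, and we take suitable linear combinations of these fields.

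Now fix $y$, and abbreviate $\theta_m=\theta_m(y)$, $W=W(y)$ and
$b_m=\partial_{v_m(\cdot-y)}$, so that $[b_m,\theta_n]=\sqrt\alpha\,\delta_{mn}$.
We follow the usual proof of Hardy's inequality, in the three variables
$\theta_m$. For $\epsilon>0$ let $G_m=\sin\theta_m/(4(W+\epsilon))$. Because
$\sum_m\sin^2\theta_m\leq2W$,
\begin{equation}
\sum_m\Bigl(\frac{\partial G_m}{\partial\theta_m}-G_m^2\Bigr)
=\frac{3-W}{4(W+\epsilon)}-\frac{5\sum_m\sin^2\theta_m}{16(W+\epsilon)^2}
\ \geq\ \frac1{8(W+\epsilon)}-\frac14\ .
\label{G}
\end{equation}
Let $F$ be a unit vector in the form domain of $H_f$, and let
$S_m=\frac12(b_m-b_m^*)$. By the product rule,
$$
2\,{\rm Re}\,\langle S_mF,G_mF\rangle=-\langle F,[b_m,G_m]F\rangle
=-\sqrt\alpha\,\Bigl\langle F,\frac{\partial G_m}{\partial\theta_m}F\Bigr\rangle\ .
$$
Expand $\sum_m\|(S_m+\sqrt\alpha\,G_m)F\|^2\geq0$, insert (\ref{G}), and let
$\epsilon\downarrow0$. This gives the first inequality in
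\begin{equation}
\frac\alpha8\Bigl\langle F,\frac1{W(y)}F\Bigr\rangle-\frac\alpha4\ \leq\
\sum_m\|S_mF\|^2\ \leq\ \sum_m\bigl(\|b_mF\|^2+\|v_m\|_2^2\bigr)\ ,
\label{point}
\end{equation}
and the second follows from (\ref{field}). As a function of $y$, the quantity
$b_mF=\int v_m(x-y)\cdot\delta F(x)\dd x$ is a convolution. Young's inequality and
(\ref{field}) therefore give
$\int\|b_mF\|^2\dd y\leq2\|v_m\|_1^2\,\langle F,H_fF\rangle$. Integrating
(\ref{point}) over $\Omega$ proves the lemma. \done

To combine the two lemmas, tile $\R^3$ by cubes $Q$ of side $R$. For fixed $A$ let
$h_Q$ be the Neumann operator with form $\int_Q(|Du|^2+W|u|^2)$ on $H^1(Q)$, and
let $\lambda_1(Q)\leq\lambda_2(Q)\leq\cdots$ be its eigenvalues. Lemma \ref{flux}
implies
\begin{equation}
D^2\ \geq\ \frac19\,(D^2+W)\ \geq\ \frac19\bigoplus_Qh_Q\ .
\label{bracket}
\end{equation}
For normalized $u\in H^1(Q)$, Poincar\'e's inequality for $|u|$ and the
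diamagnetic inequality $|\nabla|u||\leq|Du|$ \cite[Theorem 7.21]{An} yield
\begin{equation}
1\ \leq\ \frac{R^2}{\pi^2}\int_Q|Du|^2+\frac1{R^3}\Bigl(\int_Q|u|\Bigr)^2 .
\label{poincare}
\end{equation}
Put $J_Q=\int_QW^{-1}$ and take for $u$ a ground state of $h_Q$. Then
$\int_Q|Du|^2\leq\lambda_1(Q)$ and, if $J_Q$ is finite,
$(\int_Q|u|)^2\leq J_Q\int_QW|u|^2\leq J_Q\lambda_1(Q)$. Hence
\begin{equation}
\lambda_1(Q)\ \geq\ \bigl(R^2+R^{-3}J_Q\bigr)^{-1} .
\label{first}
\end{equation}
Considering separately $J_Q\leq R^5$ and $J_Q>R^5$, we see that for every $A$
\begin{equation}
\lambda_1(Q)+R^{-7}J_Q\ \geq\ \tfrac12R^{-2}\ .
\label{cube}
\end{equation}

Choose $R=(\Lambda/\alpha)^{1/7}$. By (\ref{large}),
$(1+\alpha)R^3/\Lambda=(1+1/\alpha)R^{-4}\leq C_0^{-2/7}R^{-2}$. So for any finite
family of cubes Lemma \ref{hardy} gives
\begin{equation}
\frac1\Lambda H_f\ \geq\ \sum_{Q\ {\rm in\ the\ family}}
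\bigl(c\,R^{-7}J_Q-C\,C_0^{-2/7}R^{-2}\bigr)\ .
\label{family}
\end{equation}
When the electron is in $Q$, use (\ref{family}) for this one cube. By
(\ref{bracket}) and (\ref{cube}),
$$
h(1)\ \geq\ \bigl(c-C\,C_0^{-2/7}\bigr)R^{-2}\ .
$$
For large $C_0$ this is the desired bound, since
$\Lambda^2R^{-2}=\alpha^{2/7}\Lambda^{12/7}$. \done

{\it Theorem \ref{one}, upper bound:} The following lemma describes our state of
the field.

\begin{lemma}
Let $M>0$ be a bounded, integrable function on $\R^3$ such that
\begin{equation}
M(x)\leq(1+|x-y|)^4M(y)\qquad\mbox{for all }x,y\ .
\label{slow}
\end{equation}
Let $F$ be the normalized multiple of $\exp(-\frac12\int M|A|^2)$ in $L^2(\mu)$.
Then
\begin{equation}
\langle F,|A(x)|^2F\rangle\leq\frac{C}{M(x)}\ ,\qquad
\langle F,H_fF\rangle\leq C\int M\ .
\end{equation}
\label{trial}
\end{lemma}

To prove this, fix a real Schwartz function $K$ with
$\int K(x)e^{-ik\cdot x}\dd x=1$ for $|k|\leq1$, so that $A=K*A$. Fix $x$ and $m$.
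By (\ref{slow}),
$$
s:=\int\frac{K(x-y)^2}{M(y)}\dd y\ \leq\ \frac{C}{M(x)}\ .
$$
Since $M$ is integrable, $\sqrt M A\in L^2(\R^3;\R^3)$ almost surely. Expand it in
an orthonormal basis whose first element is $y\mapsto K(x-y)e_m/\sqrt{sM(y)}$. The
coefficients $\xi_1,\xi_2,\ldots$ are jointly Gaussian and centered under $\mu$,
and
$$
A_m(x)=\sqrt s\,\xi_1\ ,\qquad F^2={\rm const.}\,\exp\Bigl(-\sum_i\xi_i^2\Bigr)\ .
$$
If the law of $(\xi_1,\ldots,\xi_n)$ is multiplied by
$\exp(-\xi_2^2-\cdots-\xi_n^2)$ and normalized, it is still a centered Gaussian,
in which $\xi_1$ has some variance $\sigma^2$. The remaining factor
$\exp(-\xi_1^2)$ changes this variance to $\sigma^2/(1+2\sigma^2)\leq\frac12$.
Letting $n\to\infty$, by dominated convergence, we get
$\langle F,A_m(x)^2F\rangle\leq s/2$. This is the first assertion.

The chain rule gives $\delta F=-P(MA)\,F$. By (\ref{field}) and the first
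assertion,
$$
\langle F,H_fF\rangle\leq\frac12\int M(x)^2\,\langle F,|A(x)|^2F\rangle\dd x
\leq C\int M\ ,
$$
which is the second. \done

If $\Phi$ is a real, normalized $N$-particle function with one-particle density
$\rho$ (so $\int\rho=N$), the $p\cdot A$ terms have expectation zero in
$\Phi\otimes F$. Thus
\begin{equation}
\langle\Phi\otimes F,\,h(N)\,\Phi\otimes F\rangle\ \leq\
\frac12\|\nabla\Phi\|^2+C\int\Bigl(\frac{\alpha\rho}{M}+\frac M\Lambda\Bigr)\ .
\label{upper}
\end{equation}
For $R\geq1$ let $\phi_R$ be the normalized, positive Dirichlet ground state of the
ball $|x|<R$, so that $\|\nabla\phi_R\|=\pi/R$, and let
$$
M_R(x)=\alpha R^2\,(1+|x|/R)^{-4}\ .
$$
This function satisfies (\ref{slow}), is at least $\alpha R^2/16$ on the ball, and
has integral $C\alpha R^5$. With $\Phi=\phi_R$ and $M=M_R$ the right side of
(\ref{upper}) is at most $C(R^{-2}+\alpha R^5/\Lambda)$. The choice
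$R=(\Lambda/\alpha)^{1/7}$ finishes the proof of Theorem \ref{one}. \done

A reader who wants only the case $N=1$ of (\ref{LL}) can keep this upper bound and
replace our lower bound by the commutator argument of Lieb and Loss. In the present
notation it runs as follows. Let $B_m(x)=\partial_v$ with $v=P(e_m\delta_x)$, where
$\delta_x$ is the point mass at $x$. Transversality gives $\sum_m[p_m,B_m(x)]=0$,
so that $\sum_m[B_m(x),D_m]=\sqrt\alpha/(3\pi^2)$. By Schwarz's inequality and
(\ref{field}),
$\sqrt\alpha\leq C\|D\Psi\|\,\langle\Psi,(H_f+1)\Psi\rangle^{1/2}$ for unit vectors
$\Psi$, whence $h(1)\geq c\sqrt{\alpha/\Lambda}-1/\Lambda$. The advantage of the
cubes, apart from the better exponent, is that they handle $N$ fermions with almost
no further work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NON-RELATIVISTIC BOUNDS FOR MANY PARTICLES}

\subsection{BOSONS}

{\it Theorem \ref{boson}:} Share the field energy equally among the particles:
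$$
h(N)=\sum_{j=1}^N\Bigl(\frac12(D^{(j)})^2+\frac1{N\Lambda}H_f\Bigr)\ .
$$
Each term is the operator $h(1)$ with $N\Lambda$ in place of $\Lambda$. Therefore
$h(N)\geq cN(\alpha/(N\Lambda))^{2/7}$, which is the lower bound.

For the upper bound take $\Phi=\prod_j\phi_R(x_j)$ and $M=M_R$ in (\ref{upper}). The
result is at most $C(NR^{-2}+\alpha R^5/\Lambda)$, and we choose
$R=(N\Lambda/\alpha)^{1/7}$. \done

\subsection{FERMIONS}

{\it Theorem \ref{fermion}:} The one additional fact we need is that a cube has at
most one orbital of low energy, whatever the magnetic field.

\begin{lemma}
For every smooth $A$ and every cube $Q$ of side $R$ we have
$\lambda_2(Q)\geq R^{-2}$.
\label{second}
\end{lemma}

Indeed, let $u_1,u_2$ be orthonormal eigenfunctions for $\lambda_1(Q),\lambda_2(Q)$,
and let $u=z_1u_1+z_2u_2$ with $z$ uniformly distributed on the unit sphere of
$\mathbb{C}^2$. Then $|z_1|^2$ is uniform on $[0,1]$, so $|z_1|$ has mean $\frac23$.
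By unitary invariance $|u(x)|$ has mean $\frac23(|u_1(x)|^2+|u_2(x)|^2)^{1/2}$. By
Schwarz's inequality the mean of $\int_Q|u|$ is at most $\frac23\sqrt{2R^3}$. For
some $z$, then, the last term of (\ref{poincare}) is at most $\frac89$, and
$\lambda_2(Q)\geq\int_Q|Du|^2\geq\pi^2/(9R^2)\geq R^{-2}$. \done

Again take $R=(\Lambda/\alpha)^{1/7}$, and apply (\ref{bracket}) to each particle.
The resulting operator does not couple different cells $Q_1\times\cdots\times Q_N$
of configuration space, so it suffices to bound it on one cell. Let $n_Q$ be the
number of indices $j$ with $Q_j=Q$. On the cell, the wave function is antisymmetric
in the $n_Q$ particles that belong to $Q$. There are two spin states, so at most two
of these particles occupy the lowest orbital. For fixed $A$, Lemma \ref{second} thus
gives
\begin{equation}
\sum_{j=1}^Nh_{Q_j}^{(j)}\ \geq\ \sum_{Q:\,n_Q\geq1}
\bigl(\lambda_1(Q)+(n_Q-2)_+R^{-2}\bigr)\ .
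\label{pauli}
\end{equation}
Use (\ref{family}) for the family of occupied cubes, which has at most $N$ members,
and then (\ref{cube}). The energy on the cell is at least
$$
c\,R^{-2}\sum_{Q:\,n_Q\geq1}\Bigl(\frac12+(n_Q-2)_+\Bigr)-C\,C_0^{-2/7}NR^{-2}\ .
$$
Since $\frac12+(n-2)_+\geq n/4$ and $\sum_Qn_Q=N$, we obtain $h(N)\geq cNR^{-2}$ when
$C_0$ is large. This is the lower bound.

For the upper bound let $\Phi$ be the Slater determinant of $N$ translates of
$\phi_R$ with disjoint supports, all with spin up. Let $M$ be the sum of the
corresponding translates of $M_R$. Condition (\ref{slow}) is preserved by
translations and sums, and $M\geq\alpha R^2/16$ on the support of $\rho$. Hence
(\ref{upper}) is at most $CN(R^{-2}+\alpha R^5/\Lambda)=2CNR^{-2}$. This proves
Theorem \ref{fermion}, and with it (\ref{LL}). \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{RELATIVISTIC BOUNDS}

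{\it Theorem \ref{rel}:} After scaling, the Hamiltonian is $\Lambda$ times
$\sum_j|D^{(j)}|+H_f$. For the upper bound take the Slater determinant just used,
times the vacuum. The vacuum expectation of $|A(x)|^2$ is $1/(4\pi^2)$, so
$$
\langle|D^{(j)}|\rangle\leq\langle(D^{(j)})^2\rangle^{1/2}
=\Bigl(\frac{\pi^2}{R^2}+\frac{\alpha}{4\pi^2}\Bigr)^{1/2} ,
$$
and we let $R\to\infty$.

For the lower bound take cubes of side $R=1$. Recall that $0\leq X\leq Y$ implies
$\sqrt X\leq\sqrt Y$ for self-adjoint operators, in the sense of forms. So
(\ref{bracket}) gives $|D|\geq\frac13\bigoplus_Q\sqrt{h_Q}$ for each fixed $A$, and
we may again work on one cell. Put $\beta=\sqrt{\alpha/(1+\alpha)}$ and let
$0<\epsilon<1$. We keep only the fraction $\epsilon\beta/(1+\alpha)$ of $H_f$ and
apply Lemma \ref{hardy} to the union of the occupied cubes. Each of them receives at
least $c\,\epsilon\beta^3J_Q-C\epsilon\beta$ from the field. We fill the orbitals as
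in (\ref{pauli}), using (\ref{first}) and Lemma \ref{second}. Since $\beta<1$, the
total contribution of an occupied cube is at least
$$
c\Bigl[(1+J_Q)^{-1/2}+\epsilon\beta^3(1+J_Q)+(n_Q-2)_+\Bigr]-C\epsilon\beta\ .
$$
Now $s^{-1/2}+as\geq a^{1/3}$ for all $a,s>0$, so this is at least
$$
(c\,\epsilon^{1/3}-C\epsilon)\,\beta+c\,(n_Q-2)_+\ .
$$
If $\epsilon$ is a small enough numerical constant, the last expression exceeds a
positive constant times $\beta n_Q$. Summing over the occupied cubes completes the
proof. \done

\end{document}
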